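\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm.}\ }

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
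\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
\Large\scshape On the uniruledness of certain Kuga varieties\\
in characteristic two
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medbreak

\begin{abstract}
We study rational curves on the fibre powers of the universal principally
polarized abelian variety in characteristic two. We show that all of these
powers are uniruled when the relative dimension is at most five. The main
cases are abelian fourfolds and fivefolds, for which the complex varieties
have non-negative Kodaira dimension from the third and the second power on.
This answers, in these dimensions, the analogue of a question of W.~Sawin on
pointed curves of genus one. We also deduce that scalar-valued Siegel cusp
forms of level one, degree $g\le 5$ and weight at least $g+1$ are never
ordinary at $2$.
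\end{abstract}

\section{Introduction}

Let $p$ be a prime number and put $k=\ol\F_p$. Let $\calA_g$ be the coarse
moduli space over $k$ of principally polarized abelian varieties $(A,\lambda)$
of dimension $g$. For $n\ge 0$ the \emph{Kuga variety} $\calX_g^n$ is the
coarse moduli space of triples $(A,\lambda,a)$ with $a\in A^n$. It is
irreducible \cite{FC}, of dimension $g(g+1)/2+gn$. A variety $X$ is called
\emph{uniruled} if there is a dominant rational map
$S\times\PP^1\dashrightarrow X$ with $\dim S=\dim X-1$. This map is allowed to
be inseparable, so the Kodaira dimension gives no obstruction.

The variety $\calX_1^n$ is birational to the moduli space $M_{1,n+1}$ of
pointed curves of genus one. Sawin \cite[Theorem 3.2]{Sawin} proved that it is
not uniruled if $p\ge 11$ and $n$ is large. He asked whether there is a
characteristic in which it is uniruled for infinitely many $n$
\cite[Question 3.3]{Sawin}. The same question can be asked for each $g$. We
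prove

\begin{thm}\label{main}
Assume that $p=2$ and $2\le g\le 5$. Let $n\ge 0$.
\begin{itemize}
\item[\rm(1)] The Kuga variety $\calX_g^n$ is uniruled.
\item[\rm(2)] For a general point $(A,\lambda,a,a')$ of $\calX_g^{2n}$, with
$a,a'\in A^n$, the points $(A,\lambda,a)$ and $(A,\lambda,a')$ lie on an
irreducible rational curve in $\calX_g^n$.
\end{itemize}
\end{thm}

The case $g=1$ is elementary; see Example~\ref{ex1}. Over $\C$ the Kodaira
dimensions of Kuga varieties were determined by Poon, Salvati Manni and
Sankaran \cite{PSS}. In particular $\calX_4^n$ is not uniruled for $n\ge 3$,
and $\calX_5^n$ is not uniruled for $n\ge 2$, whereas $\calX_5^1$ is
unirational by Farkas and Verra \cite{FV}.

The rational curves come from the fact that a compositum of Artin--Schreier
extensions $z^2+z=cu$ of a rational function field in $u$ is again rational.
(Points of abelian varieties over such extensions were studied by Pries and
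Ulmer \cite{PU}.) To use this fact we have to place the generic abelian variety
in a pencil of Artin--Schreier twists, and this is the difficulty for $g=4,5$.
Jacobians do not fill $\calA_g$ in these cases. Prym varieties of ramified
double covers have at most $3g-1$ moduli, which is one too few for $g=5$. We use
wild covers with group contained in the Weyl group of $E_7$.

\begin{thm}\label{E7}
Assume that $p=2$ and $2\le g\le 5$, and let $\Lambda$ be the root lattice of
type $E_7$. Over a suitable algebraically closed field, the generic principally
polarized abelian variety of dimension $g$ is isogenous to the reduced identity
component of $(\Jac(Y)\otimes\Lambda)^G$. Here $G\subset W(E_7)$, and
$Y\to\PP^1$ is a $G$-cover with $g+1$ branch points. At $g$ of them the inertia
group is generated by one reflection, and at the last one by seven mutually
orthogonal reflections.
\end{thm}

Abelian varieties of this kind are the Prym--Tyurin varieties of Kanev
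\cite{Kanev}. The closest earlier result is that of Alexeev, Donagi, Farkas,
Izadi and Ortega \cite{ADFIO}, who obtain the general complex abelian sixfold
from a $W(E_6)$-cover. We follow their idea of proving dominance by computing
monodromy forms at a total degeneration.

Sawin's obstruction to uniruledness comes from ordinary modular forms. Read in
the other direction, it gives the following consequence of Theorem~\ref{main}.

\begin{thm}\label{forms}
Let $2\le g\le 5$ and $\kappa\ge g+1$. Let $S_\kappa$ be the space of cusp forms
of weight $\kappa$ for $\Sp_{2g}(\Z)$.
\begin{itemize}
\item[\rm(1)] If $f\in S_\kappa$ has integral Fourier coefficients $a(T)$, then
there is a constant $c$ such that $\ord_2 a(2^mT)\ge m-c$ for all $T$ and all
$m\ge0$.
\item[\rm(2)] No eigenvalue of the Hecke operator $T(2)$ on $S_\kappa$ is a unit
at a prime above $2$.
\end{itemize}
\end{thm}

For $g=1$ the statement (2) is classical; see \cite[Section 3]{Sawin}.

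Some restriction on $p$ is necessary in Theorem~\ref{main}, as
Example~\ref{ex2} shows. We do not determine all characteristics in which it
holds, and we do not know whether $\calX_5^n$ is unirational for all $n$. For
$g\ge 6$ our covers have too few moduli; in this range $\calA_g$ itself has
non-negative Kodaira dimension over $\C$ (see \cite{DSS}).

Section 2 constructs the cover $Y$ as a Mumford curve and proves
Theorem~\ref{E7}. In Section 3 we twist $Y$ and obtain a rational curve through
the generic point of $\calA_g$. In Section 4 we lift this curve to the Kuga
varieties. In these three sections $p=2$ and $2\le g\le5$. Section 5 treats
Fourier coefficients, with $p$ arbitrary.

\section{Construction of a generic point}

\para\label{lattice}
Give $\Q^7$ the inner product $\langle x,y\rangle=\frac12\sum x_jy_j$, and let
$e_1,\dots,e_7$ be the standard basis. Let $\Lambda$ be the lattice generated by
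the vectors $2e_j$ and
\[
\begin{aligned}
r_1&=(0,0,1,1,1,1,0), & r_2&=(1,0,1,1,0,0,1), & r_3&=(1,0,0,0,1,1,1),\\
r_4&=(0,1,1,0,1,0,1), & r_5&=(0,1,0,1,0,1,1).
\end{aligned}
\]
All the generators have norm $2$. Moreover $\langle 2e_j,r_i\rangle\in\{0,1\}$,
and $\langle r_i,r_{i'}\rangle=1$ for $i\ne i'$. Thus $\Lambda$ is a root
lattice. It is the usual model of $E_7$ built from the binary simplex code. Since
$2\Z^7\subset\Lambda\subset\Z^7$, the lattice $\Lambda\otimes\Z_\ell$ is
self-dual for every odd prime $\ell$. Let $s_i$ be the reflection in $r_i$, and
$t_j$ the reflection in $2e_j$. Put
\[ G:=\langle s_1,\dots,s_g,t_1,\dots,t_7\rangle\subset W(E_7). \]

For $a=(a_1,\dots,a_g)\in\Q^g$, let $L_j(a)$ be the $j$-th coordinate of
$\sum_{i\le g}a_ir_i$. For $2\le m\le g$ put
\[ Q_m(a):=\Big\langle\sum_{i\le m}a_ir_i,\sum_{i\le m}a_ir_i\Big\rangle
=2\sum_{i\le i'\le m}a_ia_{i'}. \]

\begin{lemma}\label{span}
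The forms $a_i^2$, $Q_m$ and $L_j^2$ span the space of all quadratic forms on
$\Q^g$.
\end{lemma}

\begin{proof}
The cases $g<5$ follow from the case $g=5$ by setting the last variables equal
to zero. For $g=5$ the forms $L_1,\dots,L_7$ are
\begin{gather*}
a_2+a_3,\quad a_4+a_5,\quad a_1+a_2+a_4,\quad a_1+a_2+a_5,\\
a_1+a_3+a_4,\quad a_1+a_3+a_5,\quad a_2+a_3+a_4+a_5.
\end{gather*}
The span contains the squares $a_i^2$. From $L_1^2$, $L_2^2$, $Q_2$ and $Q_3$ we
get in turn $a_2a_3$, $a_4a_5$, $a_1a_2$ and $a_1a_3$. Next, $L_3^2$, $L_5^2$ and
$Q_4$ give
\[ (a_1+a_2)a_4,\quad (a_1+a_3)a_4,\quad (a_1+a_2+a_3)a_4, \]
and hence $a_1a_4$, $a_2a_4$ and $a_3a_4$. Finally $L_4^2$, $L_6^2$ and $L_7^2$
give
\[ (a_1+a_2)a_5,\quad (a_1+a_3)a_5,\quad (a_2+a_3)a_5, \]
and hence the three remaining monomials.
\end{proof}

\para\label{tree}
We use Mumford curves \cite{GvdP} and trees of groups \cite{Serre}; compare
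\cite{CKK}. Let $K\supset k$ be an algebraically closed field which is complete
for a valuation with value group $\R$. Let $\calH$ be the tree of closed discs
$D(b,\rho)\subset K$ with $\rho>0$. Two nested discs of radii $\rho<\rho'$ have
distance $\log(\rho'/\rho)$, and $\PGL_2(K)$ acts on $\calH$ by isometries.

Put $b_1=0$. Choose non-zero elements $b_2,\dots,b_g$, $v_1,\dots,v_7$ and
$c_1,\dots,c_g$ of $K$ with
\[ |b_2|<\dots<|b_g|<|v_1|<\dots<|v_7|,\qquad |c_1|<|b_2|,\qquad
|c_i|<|b_i|\quad(i\ge2). \]
Consider the points
\[ \xi_i=D(b_i,|c_i|),\qquad \beta_m=D(0,|b_m|)\quad(m\ge 2),\qquad
\eta_j=D(0,|v_j|). \]
They are the vertices of a finite subtree $\calT\subset\calH$. It consists of the
path $\beta_2,\dots,\beta_g,\eta_1,\dots,\eta_7$, the edge $\xi_1\beta_2$, and
the edges $\xi_i\beta_i$ for $i\ge2$. The lengths $\mu(e)$ of these $2g+5$ edges
can be any positive real numbers. \emph{We choose them linearly independent over
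$\Q$.}

Let $w$ be the coordinate on $\PP^1_K$. Define involutions $\sigma_i$ and
$\tau_j$ by
\[ \frac{c_i}{\sigma_i(w)-b_i}=\frac{c_i}{w-b_i}+1,\qquad \tau_j(w)=w+v_j, \]
and put $V_j=\langle\tau_1,\dots,\tau_j\rangle\simeq(\Z/2)^j$. Attach the group
$\langle\sigma_i\rangle$ to $\xi_i$. Attach $V_j$ to $\eta_j$ and, for $j<7$, to
the edge $\eta_j\eta_{j+1}$. All other vertices and edges get the trivial group.
Each group fixes the vertex or edge to which it is attached. The fundamental
group of this tree of groups is
\[ \Gamma=\langle\sigma_1\rangle*\dots*\langle\sigma_g\rangle*V_7, \]
and its Bass--Serre tree $\wt\calT$ maps equivariantly to $\calH$.

This map is locally injective; it suffices to check this at $\xi_i$ and
$\eta_j$. In the coordinate $c_i/(w-b_i)$ the point $\xi_i$ is the unit disc, and
the two edges of $\wt\calT$ at $\xi_i$ leave in the directions $0$ and $1$. In
the coordinate $w/v_j$ the point $\eta_j$ is the unit disc, and the edges leave
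in the directions $0$, $1$ and, if $j<7$, $\infty$. As $\calH$ is a tree,
$\wt\calT\to\calH$ is an isometric embedding. In particular $\Gamma$ embeds into
$\PGL_2(K)$.

Let $N$ be the kernel of the surjection $\Gamma\to G$ given by
$\sigma_i\mapsto s_i$ and $\tau_j\mapsto t_j$. This surjection is injective on
each free factor. So $N$ acts freely and cocompactly on the locally finite tree
$\wt\calT$, and it is a Schottky group whose limit points are the ends of
$\wt\calT$. Let $\Omega$ be the complement of the limit set. Then
\[ Y:=\Omega/N \]
is a Mumford curve with a faithful action of $G$. Its metrized reduction graph is
$\Sigma=\wt\calT/N$, and $\Sigma/G=\calT$.

\begin{lemma}\label{ram}
The quotient $Y/G$ is $\PP^1$. The cover $Y\to\PP^1$ has $g+1$ branch points,
with inertia groups $\langle s_1\rangle,\dots,\langle s_g\rangle$ and
$\langle t_1,\dots,t_7\rangle$. Every non-trivial character of these inertia
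groups has Swan conductor one.
\end{lemma}

\begin{proof}
The $G$-module $H^1(Y,\Q_\ell)$ is the sum of two copies of
$H^1(\Sigma,\Q_\ell)$. It has no invariants, because $\Sigma/G$ is a tree. So
$Y/G$ has genus zero.

The inertia groups are the stabilizers in $\Gamma$ of the points of $\Omega$.
They are finite, hence conjugate into one of the free factors. The only fixed
point of $\sigma_i$ is $b_i$, and the only fixed point of a non-trivial element
of $V_7$ is $\infty$. These points lie in $\Omega$. Indeed, by \ref{tree}, the
tree $\wt\calT$ contains neither the direction from $\xi_i$ to $b_i$ nor the
direction from $\eta_7$ to $\infty$. The free factors are pairwise non-conjugate,
so the second assertion follows.

Each inertia group acts by translations in a suitable coordinate. The quotient by
a subgroup of index two is given by an additive polynomial in this coordinate,
and the remaining involution acts on it by a translation. The corresponding
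quadratic extension is therefore $z^2+z=h$ with $h$ having a simple pole.
\end{proof}

\para\label{prym}
Let $C$ be a smooth projective curve over a perfect field, possibly
disconnected. Let $H$ be a finite group which acts on $C$ and acts on $\Lambda$
by isometries. We write $P(C)$ for the image of the endomorphism
$\sum_{h\in H}h\otimes h$ of $\Jac(C)\otimes\Lambda$. This is the reduced identity
component of $(\Jac(C)\otimes\Lambda)^H$. The canonical polarization of $\Jac(C)$
and the inner product on $\Lambda$ induce a polarization of $P(C)$. Put
$A_0:=P(Y)$, with $H=G$. Theorem~\ref{E7} follows from Lemma~\ref{ram} and the
next result.

\begin{prop}\label{generic}
The abelian variety $A_0$ is ordinary and simple, of dimension $g$. If $B_0$ is a
principally polarized abelian variety over $K$ which is isogenous to $A_0$, then
its moduli map $\Spec K\to\calA_g$ has the generic point as its image.
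\end{prop}

\begin{proof}
The Jacobian of $Y$ is totally degenerate. Its period lattice is $H_1(\Sigma,\Z)$,
and the valuations of its periods are given by the monodromy form
$\sum_e\mu(e)\gamma_e^2$, where $\gamma_e$ is the coefficient of the edge $e$ in
a cycle $\gamma$ \cite{GvdP,BR}. Hence $A_0$ is totally degenerate, and in
particular ordinary. Its rational period lattice is
$(H_1(\Sigma,\Q)\otimes\Lambda)^G$, with the restricted form $\Phi$.

Orient the edges of $\calT$ towards $\eta_7$, and let $G_e$ be the stabilizer of
$e$. A $G$-invariant chain on $\Sigma$ with values in $\Lambda\otimes\Q$ is given
by vectors $\gamma_e\in(\Lambda\otimes\Q)^{G_e}$, one for each edge $e$ of
$\calT$. The cycle condition reads as follows.
\begin{itemize}
\item At $\xi_i$ it is $(1+s_i)\gamma_e=0$. So the edge leaving $\xi_i$ carries
$a_ir_i$ for some $a_i\in\Q$.
\item At $\beta_m$ the outgoing vector is the sum of the incoming ones. So it
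equals $\sum_{i\le m}a_ir_i$.
\item At $\eta_j$ with $j<7$ the outgoing vector is $1+t_j$ applied to the
incoming one. So it equals $2^j(0,\dots,0,L_{j+1}(a),\dots,L_7(a))$.
\item At $\eta_7$ the incoming vector must be killed by $1+t_7$. This holds
automatically.
\end{itemize}
Thus the invariant cycles are parametrized by $a\in\Q^g$, and $\dim A_0=g$.
Moreover
\[ \Phi=\sum_{e\in\calT}\mu(e)\,q_e,\qquad
q_e=[G:G_e]\,\langle\gamma_e,\gamma_e\rangle. \]
Up to positive rational factors the forms $q_e$ are the $a_i^2$, the $Q_m$, and
the sums $L_{j+1}^2+\dots+L_7^2$ for $1\le j\le6$. Since
$2Q_g=L_1^2+\dots+L_7^2$, Lemma~\ref{span} shows that the $q_e$ span all
quadratic forms. A rational linear functional which kills $\Phi$ kills each
$q_e$, by the choice of the lengths, and so it is zero. In other words, the
$g(g+1)/2$ coefficients of $\Phi$ are linearly independent over $\Q$.

A non-zero proper abelian subvariety of $A_0$ and its complement would give
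non-zero vectors of $\Q^g$ which are orthogonal for $\Phi$. This would be a
non-trivial rational relation among the coefficients. So $A_0$ is simple.

Let $K_0\subset K$ be the algebraic closure of the residue field of the moduli
point of $B_0$. Then $B_0$ and all its polarizations are defined over $K_0$. Its
uniformization is defined over the completion of $K_0$. Hence the coefficients of
$\Phi$ lie in the value group of $K_0$. The valuation is trivial on $k$, so this
group is a $\Q$-vector space of dimension at most the transcendence degree of
$K_0/k$. That degree is therefore at least $g(g+1)/2=\dim\calA_g$.
\end{proof}

\section{Artin--Schreier twists}

\para\label{twist}
Choose a coordinate $x$ on $Y/G$ such that the branch point with inertia group
$\langle t_1,\dots,t_7\rangle$ is $x=\infty$. This group acts on the lines
$\Q e_j$ by seven distinct non-trivial characters. By Lemma~\ref{ram} they
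correspond to extensions $z^2+z=u_jx$ of $K((1/x))$, where
$u_1,\dots,u_7\in K^\times$ are distinct.

Let $u$ be an element of a perfect extension field of $K$. Let $Y_u$ be the
smooth projective model of the double cover
\[ z^2+z=ux \]
of $Y$. It carries an action of $H:=G\times\langle\epsilon\rangle$, where
$\epsilon(z)=z+1$. We let $\epsilon$ act on $\Lambda$ by $-1$, and put
$A_u:=P(Y_u)$. For $u=0$ the curve consists of two copies of $Y$, and we recover
$A_0$.

Let $\iota:U\hookrightarrow\PP^1$ be the complement of the $g+1$ branch points,
and let $\ell$ be odd. The cover $Y_u\to\PP^1$ is \'etale over $U$. So the
$H$-module $\Lambda\otimes\Z_\ell$ defines a self-dual lisse sheaf $\calL_u$ on
$U$. Taking cohomology over an algebraic closure, we have
\begin{equation}\label{tate}
V_\ell(A_u)=\big(H^1(Y_u,\Q_\ell(1))\otimes\Lambda\big)^H
=H^1(\PP^1,\iota_*\calL_u(1))\otimes\Q.
\end{equation}

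\begin{lemma}\label{dim}
If $u\notin\{u_1,\dots,u_7\}$, then $\dim A_u=g$. Moreover $\dim A_{u_3}=g-1$.
\end{lemma}

\begin{proof}
At each of the $g$ finite branch points the local monodromy of $\calL_u$ is a
reflection with Swan conductor one. So the Artin conductor there is $2$. At
$\infty$ the sheaf is the sum of the characters of the extensions
$z^2+z=(u+u_j)x$. So the Artin conductor there is $14$ in the first case and $12$
in the second.

The sheaf has no global sections. In the first case it has no inertia invariants
at $\infty$. In the second case these invariants are the multiples of $e_3$, and
$s_1$ does not fix $e_3$. By duality $H^2\otimes\Q$ vanishes too. By the
Grothendieck--Ogg--Shafarevich formula, the rank of
$H^1(\PP^1,\iota_*\calL_u)$ is the sum of the Artin conductors minus $14$. This
is $2g$, respectively $2g-2$.
\end{proof}

From now on $u$ is transcendental over $K$, and $F$ is the perfect closure of
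$K(u)$.

\begin{lemma}\label{spec}
Let $u_0\in K$, and choose a place of $\ol F$ over $K$ which sends $u$ to $u_0$.
Then $A_{u_0}$ is an isogeny factor of the abelian part of the semistable
reduction of $A_u$ at this place.
\end{lemma}

\begin{proof}
Let $R$ be the valuation ring of the place in a finite extension of $K(u)$ over
which $Y_u$ is defined and has stable reduction. The part of $Y_u$ above $U$
extends to a finite \'etale $H$-cover of $U_R$, whose special fibre is the part
of $Y_{u_0}$ above $U$. The components of $Y_{u_0}$ dominate $Y$, so they have
positive genus. Hence they occur among the normalized components of the stable
reduction. Therefore $\Jac(Y_{u_0})$ is an $H$-equivariant direct factor of the
abelian part of the reduction of $\Jac(Y_u)$. Now tensor with $\Lambda$ and take
$H$-invariants in the isogeny category.
\end{proof}

\begin{prop}\label{pencil}
The abelian variety $A_u$ is isogenous over $F$ to a principally polarized
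abelian variety $B$. The image of its moduli map $\Spec F\to\calA_g$ is the
generic point, and the image of $\Spec F\to\calA_g\otimes_kK$ is not a closed
point.
\end{prop}

\begin{proof}
By Lemmas~\ref{dim} and \ref{spec}, $A_u$ has potentially good reduction at
$u=0$, and the reduction is isogenous to $A_0$. In particular $A_u$ is ordinary.

Let $\lambda$ be the polarization of \ref{prym}, and let $\ell$ be odd. Under
\eqref{tate} the Riemann form of $\lambda/|H|$ is, up to sign, the cup product on
$\PP^1$. The inertia groups act on $\calL_u$ through $2$-groups. So at each branch
point $\calL_u$ is locally the direct sum of its invariants and of a sheaf for
which $\iota_!=R\iota_*$. Consequently Poincar\'e duality holds for
$\iota_*\calL_u$ with $\Z_\ell$-coefficients. The image of
$H^1(\PP^1,\iota_*\calL_u(1))$ in $V_\ell(A_u)$ is thus a Galois-stable lattice
which is self-dual for $\lambda/|H|$. For almost all $\ell$ the Tate module is
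already self-dual. At the other odd primes we replace it by this lattice. We
obtain an abelian variety $A'$, isogenous to $A_u$ over $F$. For large $m$, the
quasi-isogeny $\lambda'=2^m\lambda/|H|$ is a polarization of $A'$ whose degree is
a power of $2$.

Since $A'$ is ordinary and $F$ is perfect, $\ker\lambda'$ is the product of a
multiplicative group scheme and an \'etale one, and these are dual to each other.
The multiplicative part is isotropic, because it is connected and its Cartier dual
is \'etale. By \cite[\S23]{Mumford}, $\lambda'$ descends to a principal
polarization on the quotient $B$ of $A'$ by this part. The descended polarization
is unique, so it is defined over $F$.

At $u=0$ the moduli point of $B$ specializes to that of a principally polarized
abelian variety isogenous to $A_0$. The latter is the generic point of $\calA_g$
by Proposition~\ref{generic}. Hence so is the former.

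Suppose that the image in $\calA_g\otimes_kK$ is closed. Then $B_{\ol F}$ is
defined over $K$, so its reductions at all places over $K$ are isogenous to $A_0$.
By Lemma~\ref{spec}, $A_{u_3}$ is an isogeny factor of $A_0$. It has dimension
$g-1>0$, which contradicts the simplicity of $A_0$.
\end{proof}

\section{The main theorem}

\para\label{crit}
Let $X$ be a variety over $k$. Suppose that there are an algebraically closed
field $K'\supset k$ and a non-constant rational map
$\PP^1_{K'}\dashrightarrow X\otimes_kK'$ over $K'$ whose composite with the
projection to $X$ is dominant. Spreading out gives a variety $S$ and a dominant
map $S\times\PP^1\dashrightarrow X$ which is non-constant on the general line.
Hence $X$ is uniruled \cite[IV.1.3]{Kollar}.

\begin{lemma}\label{rational}
Let $K'$ be an algebraically closed field of characteristic $2$, and let
$x_1,\dots,x_m\in K'$ be linearly independent over $\F_2$. Let $E$ be the
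extension of $K'(u)$ generated by elements $z_i$ with $z_i^2+z_i=ux_i$. Then
$E/K'(u)$ is Galois with group $(\Z/2)^m$, and $E$ is a rational function field
over $K'$.
\end{lemma}

\begin{proof}
Every non-empty sum of the functions $ux_i$ has a simple pole at infinity. This
gives the first assertion, by Artin--Schreier theory. So the equations define a
smooth connected curve in $\Ga^{m+1}$. They are additive in $(u,z_1,\dots,z_m)$,
and hence this curve is a subgroup. A smooth connected unipotent group of
dimension one over $K'$ is isomorphic to $\Ga$.
\end{proof}

\begin{example}\label{ex1}
For $g=1$ no auxiliary cover is needed. The curve $z^2+z=x+u/x$ has genus one and
$j$-invariant $u^{-2}$. Take points on it whose $x$-coordinates are algebraically
independent constants $x_i\in K'$. By Lemma~\ref{rational}, applied to the
$1/x_i$, they are all defined over one rational function field. This gives a
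rational curve through the generic point of $M_{1,n}$, for every $n$.
\end{example}

\begin{lemma}\label{abel}
For each $n$ there are an integer $m\ge1$ and a surjective morphism
$\alpha:Y_u^m\to B^n$ over $F$ such that
\[ \alpha(\epsilon y_1,\dots,\epsilon y_m)=-\alpha(y_1,\dots,y_m). \]
\end{lemma}

\begin{proof}
We may assume that $n=1$ and replace $B$ by $A_u$. Let $v\in\Lambda$. Since
$\epsilon$ acts by $-1$, we have $\sum_{h\in H}hv=0$. So for a point $y$ of $Y_u$
the $\Lambda$-valued divisor $\sum_h[hy]\otimes hv$ has degree zero. It defines an
$H$-invariant point of $\Jac(Y_u)\otimes\Lambda$. Multiplying by $|H|$ we get a
morphism $\alpha_v:Y_u\to A_u$, and $\alpha_v(\epsilon y)=-\alpha_v(y)$.

The curve $Y_u$ is geometrically connected, because $u\notin K$. The points
$([y]-[y'])\otimes v$ generate $\Jac(Y_u)\otimes\Lambda$. Hence the differences
$\alpha_v(y)-\alpha_v(y')$ generate $A_u$. It follows that a sum of sufficiently
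many of the maps $\alpha_v$, in independent variables, is surjective.
\end{proof}

\para
We prove Theorem~\ref{main}. Take $m$ and $\alpha$ as in Lemma~\ref{abel}. Let
$K'$ be an algebraic closure of the function field of $Y^{2m}$ over $K$. Let
$y_1,\dots,y_{2m}\in Y(K')$ be the tautological points, and put $x_i=x(y_i)$. We
take $u$ transcendental over $K'$, and let $E=K'(u,z_1,\dots,z_{2m})$ be the field
of Lemma~\ref{rational}. Its perfect closure $E^{\rm perf}$ contains $F$.

The pairs $\wt y_i=(y_i,z_i)$ are points of $Y_u$ over $E^{\rm perf}$. The $x_i$
are algebraically independent over $F$, so together these points give the generic
point of $Y_u^{2m}$. Put
\[ b=\alpha(\wt y_1,\dots,\wt y_m),\qquad
b'=\alpha(\wt y_{m+1},\dots,\wt y_{2m}). \]
Then $(b,b')$ is a generic point of $B^{2n}$ over $F$. So is $(b+b',b-b')$, which
is its image under an isogeny. By Proposition~\ref{pencil}, the point
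$(B,b+b',b-b')$ of $\calX_g^{2n}(E^{\rm perf})$ lies over the generic point of
$\calX_g^{2n}$.

This point is defined over $E^{1/2^s}$ for some $s$. Like $E$, that field is a
rational function field over $K'$. So $(B,b+b')$ defines a rational map
\[ \phi:\PP^1_{K'}\dashrightarrow\calX_g^n\otimes_kK' \]
which dominates $\calX_g^n$. By the last assertion of Proposition~\ref{pencil},
its composite with the projection to $\calA_g\otimes_kK'$ is non-constant. Now (1)
follows from \ref{crit}.

Let $\theta$ be the automorphism of $E$ over $K'(u)$ which fixes $z_i$ for
$i\le m$ and sends $z_i$ to $z_i+1$ for $i>m$. Its extension to $E^{\rm perf}$
fixes $F$ and $b$, and sends $b'$ to $-b'$. Thus $\theta$ induces an automorphism
of $\PP^1_{K'}$, and $\phi\circ\theta$ is given by $(B,b-b')$. Spreading out, we
obtain a dominant map $S\times\PP^1\dashrightarrow\calX_g^{2n}$ whose two
projections to $\calX_g^n$ send the general line onto the same rational curve.
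This proves (2). \qed

\section{Fourier coefficients of Siegel cusp forms}

\para\label{setup}
In this section $p$ is any prime. We use Katz's method of expansion coefficients
\cite{Katz}. Let $q$ be a power of $p$ and put $\calO=W(\F_q)$. Let $\calY$ be a
smooth projective $\calO$-scheme of relative dimension $d$. The $q$-power
Frobenius $\varphi$ of the special fibre acts linearly on
$H^d_{\rm dR}(\calY/\calO)$, through crystalline cohomology. Let
$R=\calO[[x_1,\dots,x_d]]$ be the completion of $\calY$ along an $\calO$-point. A
global $d$-form $\omega$ has an expansion
\[ \omega=\sum_{e\in\Z_{>0}^d}c(e)\,x^e\,\delta,\qquad
\delta=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}. \]
We write $\ord_p(e)=\min_i\ord_p(e_i)$.

\begin{lemma}\label{asd}
Suppose that the class of $\omega$ lies in a $\varphi$-stable subspace of
$H^d_{\rm dR}(\calY/\calO)\otimes\Q$ on which all eigenvalues of $\varphi$ divide
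$q^{d-1}$. Then there is a constant $c_0$ such that
$\ord_pc(e)\ge\ord_p(e)-c_0$ for all $e$.
\end{lemma}

\begin{proof}
Let $\lambda_i$ be these eigenvalues, with multiplicities, and put
$P(Z)=\prod_i(1-Z/\lambda_i)$. Since $q$ divides each $q^d/\lambda_i$, we have
\[ P(q^dZ)=1+\sum_{j\ge1}\pi_jq^jZ^j,\qquad\pi_j\in\calO. \]
Choose $c_0$ such that $p^{c_0}P$ has integral coefficients and
$p^{c_0}P(\varphi)$ kills the integral class of $\omega$.

Restriction to the de Rham cohomology of $R$ commutes with Frobenius. On $R$ we
may compute $\varphi$ with the lifting $x_i\mapsto x_i^q$, which sends
$x^e\delta$ to $q^dx^{qe}\delta$. The coefficient of $x^e\delta$ in an exact form
is divisible by $p^{\ord_p(e)}$. Therefore
\[ c(e)+\sum_{j\ge1}\pi_jq^j\,c(e/q^j)\in p^{\ord_p(e)-c_0}\calO, \]
where $c(e/q^j)=0$ if $e/q^j$ is not integral. The lemma follows by induction on
$\ord_p(e)$.
\end{proof}

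\begin{prop}\label{obstruction}
Let $g\ge2$ and $n\ge0$, and suppose that $\calX_g^n$ is uniruled in
characteristic $p$. Then the two assertions of Theorem~\ref{forms} hold for
$\kappa=g+1+n$, with $2$ replaced by $p$.
\end{prop}

\begin{proof}
Choose $\nu\ge3$ prime to $p$, and put $\calO=\Z_p[\zeta_\nu]=W(\F_q)$. Consider
the $n$-th fibre power of the universal abelian scheme over the moduli scheme with
symplectic level $\nu$ structure. It has a smooth projective toroidal
compactification $\calY$ over $\calO$ (\cite[Chapter VI, \S1]{FC}, \cite{Lan}). We
take invariant cone decompositions, so that $\Pi=\Sp_{2g}(\Z/\nu)$ acts on
$\calY$. Let $d$ be the relative dimension.

The quotient $\calY_k/\Pi$ is birational to $\calX_g^n$, and hence uniruled. For a
geometrically uniruled variety of dimension $d$ over $\F_q$, all Frobenius
eigenvalues on $H^d_c$ divide $q^{d-1}$ \cite[Corollary 1.7]{Sawin}. So this holds
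on $H^d(\calY_k,\Q_\ell)^\Pi$. The characteristic polynomial of an algebraic
correspondence is the same on $\ell$-adic and on crystalline cohomology \cite{KM}.
Hence it also holds on $(H^d_{\rm dR}(\calY/\calO)\otimes\Q)^\Pi$.

Let $f$ be a cusp form of weight $g+1+n$ with integral coefficients $a(T)$. A
non-zero constant multiple of $f(\tau)\,d\tau\wedge dz_1\wedge\dots\wedge dz_n$ is
a $\Pi$-invariant global $d$-form $\omega$ on $\calY$. Here $d\tau$ and $dz_i$ are
the standard volume forms on the Siegel space and on $\C^g$. Take toric
coordinates $x_1,\dots,x_d$ at a zero-dimensional boundary stratum above the
standard cusp. Up to a non-zero constant, the expansion of $\omega$ there is
\[ \sum_Ta(T)\,x^{e(T)}\,\delta, \]
where $T\mapsto e(T)\in\Z^d$ is injective and additive. Since
$\ord_pe(p^mT)\ge m$, Lemma~\ref{asd} gives the first assertion.

The space $S_\kappa$ has a basis with integral Fourier coefficients \cite{FC}. Let
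$\lambda$ be an eigenvalue of $T(p)$. Let $f$ be an eigenvector with coefficients
$a(T)$ in a number field, and let $\mathfrak p$ be a prime above $p$. Scale $f$ so
that it is $\mathfrak p$-integral and some $a(T_0)$ is a $\mathfrak p$-unit. In the
classical normalization \cite{Andrianov}, the $T$-th coefficient of $T(p)f$ is
$a(pT)$ plus terms divisible by $p^{\kappa-g}$. Hence
\[ a(p^mT_0)\equiv\lambda^ma(T_0)\pmod{\mathfrak p}. \]
By the first assertion, applied to the basis, the left side is divisible by
$\mathfrak p$ for large $m$. So $\mathfrak p$ divides $\lambda$.
\end{proof}

\begin{example}\label{ex2}
The Schottky form, of degree $4$ and weight $8$, is the Ikeda lift \cite{Ikeda} of
$\Delta=\sum\tau(m)q^m$. By the formula for its spinor $L$-function
\cite{Schmidt}, its $T(p)$-eigenvalue is congruent to $\tau(p)^2$ modulo $p$. So
$\calX_4^3$ is not uniruled if $p\nmid\tau(p)$, for instance if $p=11$. The same
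then holds for $\calX_4^n$ with $n\ge3$, since the general fibre of
$\calX_4^n\to\calX_4^3$ is an abelian variety.
\end{example}

\para
Theorem~\ref{forms} follows from Theorem~\ref{main}~(1) and
Proposition~\ref{obstruction}, with $p=2$ and $n=\kappa-g-1$. \qed

\end{document}
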